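\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\p}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ue}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The critical value of the contact process with rapid stirring: the second order term and the planar case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda_c(N)$ be the critical value of the contact process on $\Z^d$ with stirring at rate $N$. For $d\ge3$, Berezin and Mytnik showed that $\lambda_c(N)-1\sim\vartheta/N$ with an explicit $\vartheta$. We prove that the next term is $-\vartheta/(2dN^2)$. For $d=2$ we prove that $\lambda_c(N)=1+\log N/(2\pi N)+O(1/N)$. The planar constant is twice the one suggested by Levit and Valesin.
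\end{abstract}

\noindent AMS {\em subject classifications.} Primary 60K35, 82C22; Secondary 60J80.

\section{Introduction and the main result}

This paper concerns the phase transition of the contact process with rapid stirring. Each site of $\Z^d$ holds at most one particle. A particle dies at rate $1$. At rate $\lambda$ it sends a child to a uniformly chosen neighbouring site, and the child is lost if that site is occupied. The contents of any two neighbouring sites are swapped at rate $N$. Let $\lambda_c(N)$ be the infimum of those $\lambda$ for which the process started from one particle survives with positive probability.

Durrett and Neuhauser \cite{DN} proved that $\lambda_c(N)\to1$ as $N\to\infty$. Konno found the order of the difference, building on the work of Bramson, Durrett and Swindle \cite{BDS} on the long range contact process.

\begin{Theorem}[Konno, \cite{Kon}]
For large $N$, $\lambda_c(N)-1$ is bounded above and below by constant multiples of $N^{-1/3}$ if $d=1$, of $N^{-1}\log N$ if $d=2$, and of $N^{-1}$ if $d\ge3$.
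\end{Theorem}

For $d\geq3$, let $G$ be the Green's function of discrete time simple random walk on $\Z^d$, and put
\[\vartheta=\frac{G(0,0)-1}{2d}.\]
Katori \cite{Kat} gave explicit bounds on the constant in these dimensions. Berezin and Mytnik then proved a sharp lower bound, which they combined with Katori's work to obtain the following.

\begin{Theorem}[Berezin, Mytnik, \cite{BM}]\label{BMT}
If $d\ge3$, then $N(\lambda_c(N)-1)\to\vartheta$.
\end{Theorem}

Mytnik and Shlomov \cite{MS} extended the lower bound to more general birth kernels. In the plane, the best explicit lower bound is the next one.

\begin{Theorem}[Levit, Valesin, \cite{LV}]\label{LVT}
If $d=2$, then
\[\liminf_{N\to\infty}\frac{N}{\log N}\,(\lambda_c(N)-1)\ge\frac1{4\pi}.\]
\end{Theorem}

Levit and Valesin expected this bound to be sharp. Our main result shows that it is not, and it adds a term to Theorem \ref{BMT}.

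\begin{Theorem}\label{main}
As $N\to\infty$,
\begin{align*}
\lambda_c(N)&=1+\frac{\log N}{2\pi N}+O\Big(\frac1N\Big)&&\text{if }d=2,\\
\lambda_c(N)&=1+\frac{\vartheta}{N}-\frac{\vartheta}{2dN^2}+o\Big(\frac1{N^2}\Big)&&\text{if }d\ge3.
\end{align*}
\end{Theorem}

\begin{Remark}
The factor $2$ in the plane has a simple source. Collisions between relatives whose lines split within the last $t$ units of time cost about $\log(Nt)/(4\pi N)$ per particle per unit time. The argument of \cite{LV} takes $t=1/\log N$, whereas all times up to order $N$ contribute.
\end{Remark}

We now outline the proofs, which do not use the theorems quoted above. As in \cite{BM,LV}, extinction is proved by showing that the mean number of particles drops below $1$. We start from the equations for the correlation functions, as in \cite{Kon}. The difficulty is that relatives must be followed for a time of order $N$, and on this scale the dominating branching process is too crude when $d\le3$. We count distant collisions by means of a lower bound on the second moment of the Fourier transform of the configuration. The errors in that bound are controlled by the mean itself, which allows a bootstrap.

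For survival we construct supermartingales from a capacity of the occupied set. This is related to Griffeath's second moment method \cite{Gr} and to the use of capacity in percolation \cite{Ly}. Here the weights on the particles are optimized afresh after every transition. Submartingale test functions were used for lower bounds on $\lambda_c$ in this model by Sudbury \cite{Su}. In the plane we finish with the standard block argument \cite{D}. We do not need convergence to super-Brownian motion, which is the route to the sharp constant for the long range process in \cite{DP}.

Section \ref{sec:2} contains the construction of the process and some random walk facts. Section \ref{sec:3} contains the proof of Theorem \ref{main}.

\section{Formal definitions}\label{sec:2}

Put $\beta=\lambda/(2d)$ and $\nu=N+\beta$. We identify a configuration with its set $A$ of occupied sites, and use independent Poisson processes of marks:
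\begin{enumerate}
\item at rate $1$ for each site $x$, a death mark removes $x$ from $A$;
\item at rate $\beta$ for each ordered pair of neighbours $x\sim y$, a birth mark adds $y$ to $A$ if $x\in A$;
\item at rate $N$ for each edge, a stirring mark applies to $A$ the transposition $\sigma$ of the endpoints.
\end{enumerate}
Let $\xi_t^A$ be the process started from $A$, let $\mathcal L$ be its generator, and write $\xi_t=\xi^0_t$. The survival probability is increasing in $\lambda$. The process is additive: $\xi_t^A=\bigcup_{x\in A}\xi_t^x$. It is also self-dual: reversing time shows that $\{x:z\in\xi^x_t\}$ has the law of $\xi^z_t$. Domination by a branching process makes all moments of $|\xi_t|$ finite.

Set $\tau_t(x)=\p(x\in\xi_t)$ and $m(t)=\E|\xi_t|$. By additivity, $\tau_{s+t}\le\tau_s*\tau_t$, so $m(nt)\le m(t)^n$. Hence
\begin{equation}\label{crit}
\text{if the process survives with positive probability, then } m(t)\ge1\text{ for all }t.
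\end{equation}

The letter $\ue$ denotes a neighbour of the origin, and $I$ is the indicator function of the set of these neighbours. Let
\[\Delta f(z)=\sum_{\ue}(f(z+\ue)-f(z)),\qquad
\Delta^*f(z)=\sum_{\ue:\,z+\ue\ne0}(f(z+\ue)-f(z))\quad(z\neq0).\]
On even functions, $2\Delta^*$ is the generator of the difference of two particles stirred at rate $1$. A {\em kernel} is a function $g\ge0$ that is invariant under the symmetries of $\Z^d$ fixing the origin and has $g(0)=0$. Sums over $\{x,y\}$ run over unordered pairs of distinct sites.

Let $p_t$ be the transition function of the walk with generator $\nu\Delta$, and let $q_t(k)\in(0,1]$ be its Fourier transform. The function $p_t(0)$ is decreasing in $t$, and
\[p_t(z)\le p_t(0)\le C(1+Nt)^{-d/2}.\]
For $d=2$ we have $p_t(0)=(4\pi\nu t)^{-1}+O((\nu t)^{-2})$. Define
\[U_\mu(z)=\int_0^\infty e^{-\mu s}p_{2s}(z)\,ds,\qquad \ell(t)=\int_0^tp_{2s}(0)\,ds.\]
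From $(\mu-2\nu\Delta)U_\mu=\delta_0$ we get
\begin{equation}\label{res}
U_\mu(0)-U_\mu(\ue)=\frac{1-\mu U_\mu(0)}{4d\nu},\qquad
(\mu-2\nu\Delta^*)U_\mu=\frac{1-\mu U_\mu(0)}{2d}\,I .
\end{equation}
For $d\ge3$, $U_0=G(0,\cdot)/(4d\nu)$, so $U_0(\ue)=\vartheta/(2\nu)$.

We use two estimates from \cite[Chapter 4]{LL}. For $d\ge3$, $G(0,z)=C_d|z|^{2-d}+O(|z|^{-d})$, so the second differences of $G(0,\cdot)$ are $O(|z|^{-d})$. For $d=2$, the potential kernel $a$ is harmonic off the origin, $a(0)=0$, $a(\ue)=1$, and $a(z)=\frac2\pi\log|z|+O(1)$. In particular $\Delta^*a=I$.

\section{Proof of Theorem \ref{main}}\label{sec:3}

For real $b$ define
\[\lambda_N(b)=\begin{cases}1+\dfrac{\log N}{2\pi N}+\dfrac bN,&d=2,\\[8pt]
1+\dfrac\vartheta N-\dfrac{\vartheta}{2dN^2}+\dfrac b{N^2},&d\ge3.\end{cases}\]
The theorem comes down to two statements.

\begin{Proposition}\label{ext}
Let $b>0$, and if $d=2$ let $b$ be sufficiently large. For all large $N$, the process with $\lambda=\lambda_N(-b)$ dies out almost surely.
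\end{Proposition}

\begin{Proposition}\label{surv}
Let $b>0$, and if $d=2$ let $b$ be sufficiently large. For all large $N$, the process with $\lambda=\lambda_N(b)$ survives with positive probability.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By the propositions and monotonicity in $\lambda$, we have $\lambda_N(-b)\le\lambda_c(N)\le\lambda_N(b)$ for large $N$. Fix $b$ if $d=2$, and let $b\downarrow0$ if $d\ge3$.
\end{proof}

It remains to prove the two propositions. From now on $N$ is large, depending on all other parameters.

\subsection{Extinction}

Let $\lambda=\lambda_N(-b)$ and suppose, for a contradiction, that the process survives with positive probability. Then $m\ge1$ by \eqref{crit}. Put $\mu=N^{-3/4}$ and
\[(T_*,\eps_N)=\begin{cases}(N/20,\;N^{-17/16}),&d=2,\\ (KN,\;N^{-33/16}),&d\ge3,\end{cases}\]
where $K$ will be chosen at the end. For $d=2$ the constants $C$ are absolute. For $d\ge3$ they may depend on $d$ and $K$.

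For a finite set $S$ let $\rho(S)=\p(S\subset\xi_t)$. Write $n_S(y)$ for the number of neighbours of $y$ in $S$. Applying the generator gives
\begin{align}\label{hier}
\partial_t\rho(S)={}&\nu\sum_\sigma(\rho(\sigma S)-\rho(S))+(\lambda-1)|S|\rho(S)\\
&+\beta\sum_{y\in S}n_S(y)\big(\rho(S\setminus y)-2\rho(S)\big)-\beta\sum_{y\notin S}n_S(y)\rho(S\cup y).\notag
\end{align}
In particular $\tau_t\le e^{(\lambda-1)t}p_t$. Summing over translations, define
\[\rho_2(t,z)=\sum_x\p(x,x+z\in\xi_t)\quad(z\ne0),\qquad \rho_3(t,S)=\sum_x\p(x+S\subset\xi_t)\quad(|S|=3),\]
and let $\bar\rho=\sup_{t\le T_*}\rho_2(t,\ue)$.

Let $g$ be the kernel that equals $c_\mu U_\mu$ off the origin, where
\[c_\mu=\frac{2\lambda}{1-\mu U_\mu(0)+4\lambda U_\mu(\ue)}.\]
By \eqref{res}, $(\mu-2\nu\Delta^*)g=2\beta(1-2g(\ue))I$. Put
\[Q(t)=\E\sum_{\{x,y\}\subset\xi_t}g(x-y),\qquad
R(t)=\beta\,\E\sum_{\substack{x,y,z\in\xi_t\text{ distinct}\\ x\sim y}}g(x-z).\]
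Equation \eqref{hier} with $|S|=1,2$ gives
\[(m-Q)'=(\lambda-1-\lambda g(\ue))m-\tfrac12\sum_{z\ne0}\rho_2(t,z)\big\{2\nu\Delta^*g+2(\lambda-1)g+2\beta(1-2g(\ue))I\big\}(z)+R.\]
The expression in braces equals $(\mu+2(\lambda-1))g\geq\mu g$. Therefore
\begin{equation}\label{basic}
m(T)-1\le Q(T)+\int_0^T\big\{(\lambda-1-\lambda g(\ue))m(t)-\mu Q(t)+R(t)\big\}\,dt.
\end{equation}

We need four lemmas. The first one contains the crude upper bounds.

\begin{Lemma}\label{apriori}
For $t\le T_*$ we have $Q(t)\le CN\eps_N$ and $R(t)\le C\eps_N$. Moreover,
\[\bar\rho\int_0^{T_*}p_{s+2}(0)\,ds\le C\eps_N.\]
\end{Lemma}

\begin{proof}
Let $\Theta=e^{(\lambda-1)T_*}$ and $U_*=U_{1/T_*}$. By \eqref{res},
\begin{equation}\label{loc}
\int_0^{T_*}e^{2\nu s\Delta^*}I\,ds\le CU_*.
\end{equation}
By \eqref{hier}, $\partial_t\rho_2\le2\nu\Delta^*\rho_2+2(\lambda-1)\rho_2+2\beta mI$. Hence $\rho_2(t,\cdot)\le C\Theta^2U_*$, and $Q\le C\Theta^2\|U_*\|_2\|U_\mu\|_2$.

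Next consider three-point sets modulo translations. Let $P_s$ be the stirring semigroup with rate $\nu$ on this space; it is symmetric. For a function $f$ on $\Z^d$, let $\iota f(S)$ be the sum of $f(x-z)$ over the enumerations $(x,y,z)$ of $S$ with $x\sim y$. Then $\|\iota f\|_2\le C\|f\|_2$, and $\iota f$ is supported on the family $\mathcal N$ of sets containing two neighbours. We have $R=\beta\langle\iota g,\rho_3\rangle$, and \eqref{hier} gives
\[\rho_3(t,\cdot)\le C\Theta^5\int_0^{T_*}P_s\,\iota U_*\,ds.\]
Any two of the three particles move as a stirred pair. So by \eqref{loc}, the symmetric matrix $\int_0^{T_*}P_s\,ds$, restricted to $\mathcal N$, has row sums at most $CU_*(0)$. Its $\ell^2$ operator norm obeys the same bound, whence
\[R\le C\Theta^5U_*(0)\|U_*\|_2\|U_\mu\|_2.\]
Finally, $\|U_\alpha\|_2^2=\int_0^\infty se^{-\alpha s}p_{2s}(0)\,ds$. This is at most $C/(N\alpha)$ for $d=2$, and at most $CN^{-3/2}\alpha^{-1/2}$ for $d\ge3$. Thus
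\begin{align*}
&\Theta^5\le N^{1/25},&&U_*(0)\le CN^{-1}\log N,&&\|U_*\|_2\|U_\mu\|_2\le CN^{-1/8}&&(d=2),\\
&\Theta\le C,&&U_*(0)\le CN^{-1},&&\|U_*\|_2\|U_\mu\|_2\le CN^{-17/16}&&(d\ge3).
\end{align*}
The integral of $p_{s+2}(0)$ over $[0,T_*]$ is at most $CN^{-1}\log N$ for $d=2$ and at most $CN^{-3/2}$ for $d\ge3$. All three claims follow.
\end{proof}

To bound $Q$ from below we introduce
\[\delta(s)=\sup_{r\le s}m(r)-1,\qquad\bar\delta(s)=\sum_{j\ge0}\delta(2^{-j}s),\qquad D(r,s)=m(r)m(s)-m(r+s)\ge0.\]
In the next three lemmas, $1\le T\le T_*$ and $\bar\delta(T)\le1$. In particular $1\le m\le2$ on $[0,T]$. Let $\hat\tau_s(k)=\sum_x\tau_s(x)\cos(k\cdot x)$.

\begin{Lemma}\label{four}
For $s\le T$ and all $k$, we have $\hat\tau_s(k)\ge q_s(k)-C\bar\delta(s)$.
\end{Lemma}

\begin{proof}
Put $\psi_s=m(s)^{-1}\sum_x\tau_s(x)(1-\cos(k\cdot x))$ and $\Phi(v)=1-(1-v)_+^2$. Since $\tau_{2s}\le\tau_s*\tau_s$ and $m\ge1$,
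\[\psi_{2s}\le m(s)^2-\hat\tau_s(k)^2\le m(s)^2\Phi(\psi_s).\]
The function $\Phi$ is nondecreasing, $\Phi(\alpha v)\le\alpha\Phi(v)$ for $\alpha\ge1$ and $v\geq0$, and $\Phi(1-q_s)=1-q_{2s}$. Start from the bound $\psi_r\le e^{(\lambda-1)r}(1-q_r)$ at $r=2^{-n}s$, iterate $n$ times, and let $n\to\infty$. This gives $\psi_s\le e^{2\bar\delta(s)}(1-q_s)$. The claim follows because $\hat\tau_s=m(s)(1-\psi_s)$.
\end{proof}

\begin{Lemma}\label{var}
Let $\mathcal E(r,s)=\bar\delta(s)+\bar\rho+D(r,s)+D(r+1/N,s)$. For $t\le T$,
\[\E\Big|\sum_{x\in\xi_t}e^{ik\cdot x}\Big|^2\ge\int_0^t\big\{2m(t-s)q_s(k)^2-Cq_s(k)\mathcal E(t-s,s)\big\}\,ds.\]
\end{Lemma}

\begin{proof}
Let $f_s(A)=\E\sum_{z\in\xi_s^A}e^{ik\cdot z}$. Then $f_{t-r}(\xi_r)$, $0\le r\le t$, is a square integrable martingale. The left side is at least the expected sum of its squared jumps, and we keep only the jumps due to deaths and births. Write $r=t-s$. The expected total rate of these transitions at time $r$ is $(1+\lambda)m(r)-\lambda\rho_2(r,\ue)$, which lies between $2m(r)-C\bar\rho$ and $C$.

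For $x\notin A$ let $o_s(x,A)=\E|\xi^x_s\cap\xi_s^A|$. By additivity, $|f_s(A\cup x)-f_s(A)|\ge\hat\tau_s-o_s(x,A)$. Using $v^2\ge2q_sv-q_s^2$ and Lemma \ref{four}, we get
\[|f_s(A\cup x)-f_s(A)|^2\ge q_s^2-2q_s\big(C\bar\delta(s)+o_s(x,A)\big).\]
It remains to bound the terms $o_s$, summed over the transitions.

{\em Deaths.} Let $O_s(A)=\sum_{x\in A}o_s(x,A\setminus x)$, $Z_z=\{x:z\in\xi_s^x\}$ and $X_z=|Z_z\cap A|$. Then
\[O_s(A)=\sum_z\E[X_z;X_z\ge2]\le2\sum_z\E(X_z-1)_+=2\big(|A|m(s)-\E|\xi^A_s|\big).\]
By the Markov property, $\E O_s(\xi_r)\le2D(r,s)$.

{\em Births.} Let $x\in A$, $y\notin A$ and $x\sim y$. By additivity and self-duality,
\[o_s(y,A)\le\rho_2(s,\ue)+o_s(y,A\setminus x),\qquad
o_s(y,A\setminus x)=\sum_z\p\big(y\in Z_z,\ Z_z\cap(A\setminus x)\ne\emptyset\big).\]
Let $A'$ be a copy of $\xi^A_{1/N}$ independent of the sets $Z_z$. On the event in the last sum, choose $x_1\in Z_z\cap(A\setminus x)$. With conditional probability at least $c(d)>0$, the only mark that involves $x$, $y$ or $x_1$ in the construction of $A'$ is a single stirring mark on $\{x,y\}$. In that case $y,x_1\in A'$. Hence
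\[o_s(y,A\setminus x)\le C\,\E\big[1(y\in A')\,o_s(y,A'\setminus y)\big].\]
Sum over $x$ and $y$, take $A=\xi_r$, and use the bound for deaths. The births contribute at most $C(\bar\rho+D(r+1/N,s))$.
\end{proof}

\begin{Lemma}\label{key}
Let $\Lambda(t)=\lambda g(\ue)+c_\mu(\ell(t)-U_\mu(0))$. Then
\[m(T)-1\le\int_0^Tm(r)\{\lambda-1-\Lambda(T-r)\}\,dr+CT\int_0^Tp_{s+2}(0)\bar\delta(s)\,ds+CN\eps_N.\]
\end{Lemma}

\begin{proof}
Restrict the integral defining $U_\mu$ to times $v\ge1$, and use Fourier inversion:
\[2Q(t)\ge c_\mu\int_1^\infty e^{-\mu v}\bigg\{\int_{[-\pi,\pi]^d}q_{2v}(k)\,\E\Big|\sum_{x\in\xi_t}e^{ik\cdot x}\Big|^2\frac{dk}{(2\pi)^d}-p_{2v}(0)m(t)\bigg\}dv.\]
We have $\mu\int_0^{T_*}(v\wedge1)p_{2v}(0)\,dv\le C\eps_N$ and $\mu\int_1^\infty e^{-\mu v}p_{2v}(0)\,dv\le C\eps_N$. Put
\[\Pi(s)=\mu\int_1^\infty e^{-\mu v}p_{2s+2v}(0)\,dv.\]
Lemma \ref{var} yields
\begin{equation}\label{Qlow}
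\mu Q(t)\ge c_\mu\int_0^tm(t-s)\Pi(s)\,ds-C\int_0^tp_{s+2}(0)\mathcal E(t-s,s)\,ds-C\eps_N.
\end{equation}
In $\int_0^t\Pi(s)\,ds$, substitute $u=s+v$. The coefficient of $p_{2u}(0)$ is at least $(1-\mu(u\wedge1))1(u\le t)-e^{-\mu u}$. Therefore
\[\int_0^t\Pi(s)\,ds\ge\ell(t)-U_\mu(0)-C\eps_N.\]
Also, for $s\le T$ and $T'\le T+1/N$, the bound $m\ge1$ gives
\[\int_0^{T'}D(r,s)\,dr=(m(s)-1)\int_0^{T'}m+\int_0^sm-\int_{T'}^{T'+s}m\le CT\delta(s).\]
Integrate \eqref{Qlow} over $t\in[0,T]$, change variables to $r=t-s$, and insert the result in \eqref{basic}. Lemma \ref{apriori} bounds the terms $Q(T)$, $R$ and $\bar\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ext}]
{\em The case $d=2$.} Here $c_\mu=2+O(N^{-1}\log N)$, and $\ell(t)=\log(1+Nt)/(8\pi N)+O(1/N)$ for $t\le N$. By \eqref{res}, $\Lambda(t)\ge c_\mu(\ell(t)-1/(8N))$. Thus
\[\lambda-1-\Lambda(t)\le\frac1N\Big(\frac{\log(N/t)}{4\pi}+C-b\Big),\qquad t\le N.\]
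Let $T_1=N/\log^2N$. For $s\le T_1$, the bound $m(s)\le e^{(\lambda-1)s}$ gives $\delta(s)\le\frac12\sqrt{s/N}$. Suppose that $T\in[T_1,T_*]$ and that
\begin{equation}\label{boot}
\delta(s)\le\sqrt{s/N}\quad\text{for all }s\le T.
\end{equation}
Then $\bar\delta(s)\le4\sqrt{s/N}\le1$ for $s\le T$, so $\int_0^Tp_{s+2}(0)\bar\delta(s)\,ds\le C/N$. Also $N\eps_N\le T/N$. By Lemma \ref{key}, there is an absolute constant $C_1$ such that
\begin{equation}\label{boot2}
m(T)-1\le\frac TN\Big(\log\frac NT+C_1-b\Big).
\end{equation}
Choose $c\in(0,1/20]$ such that $u(\log(1/u)+C_1)<\sqrt u$ for $0<u\le c$. Since $m$ is continuous, \eqref{boot2} shows that \eqref{boot} persists up to $T=cN$. If $b>C_1+\log(1/c)$, then \eqref{boot2} gives $m(cN)<1$, a contradiction.

{\em The case $d\ge3$.} Put $\eta=U_0(0)-U_\mu(0)$, so that $0\le\eta\le CN^{-3/2}\mu^{1/2}=CN^{-15/8}$. By \eqref{res}, $U_\mu(\ue)=\vartheta/(2\nu)-\eta+O(\mu N^{-2})$. Hence
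\[\lambda g(\ue)=\frac{\lambda^2\vartheta}{\nu+2\lambda\vartheta}-c_\mu\eta+o(N^{-2})=\frac\vartheta N-\frac\vartheta{2dN^2}-c_\mu\eta+o(N^{-2}).\]
It follows that, uniformly in $t$,
\begin{equation}\label{Lam3}
\lambda-1-\Lambda(t)=-\frac b{N^2}+c_\mu\int_t^\infty p_{2u}(0)\,du+o(N^{-2}).
\end{equation}
Dropping $-\mu Q$ from \eqref{basic} and using Lemma \ref{apriori}, we get $\delta(T_*)\le CN^{-7/8}$. We also have $\delta(s)\le Cs/N$ for $s\le T_*$. Interpolating between these bounds gives $\bar\delta(s)\le Cs^{1/3}N^{-11/12}$. Thus $\bar\delta(T_*)=o(1)$ and $\int_0^{T_*}p_{s+2}(0)\bar\delta(s)\,ds=o(N^{-2})$.

The integral in \eqref{Lam3} is at most $N^{-3/2}t^{-1/2}$ times a constant depending only on $d$. So Lemma \ref{key} gives
\[N(m(KN)-1)\le-bK+C_2\sqrt K+o(1),\]
where $C_2$ does not depend on $K$. Any $K>(C_2/b)^2$ gives a contradiction.
\end{proof}

\subsection{Survival in two dimensions}

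We begin with identities that hold in every dimension. Let $g$ be a kernel, $h$ a function on $\Z^d$, and $w$ a finitely supported family of weights. Write $\|w\|^2=\sum_xw_x^2$ and $[f]=[f]_w=\sum_{\{x,y\}}f(x-y)w_xw_y$. Define
\[J(w)=2\sum_xh(x)w_x-\|w\|^2-[g],\qquad\phi(x)=h(x)-\frac12\sum_yg(x-y)w_y.\]
Direct expansion, together with $\Delta g(0)=2dg(\ue)$ and $\Delta g=\Delta^*g-g(\ue)I$ off the origin, gives
\begin{align}
J(w+\eta)-J(w)&=2\sum_x\eta_x(\phi(x)-w_x)-\|\eta\|^2-[g]_\eta,\label{Ja}\\
\sum_\sigma(J(\sigma w)-J(w))&=2\sum_xw_x\Delta h(x)-2[\Delta^*g],\label{Jb}\\
\sum_xw_x\Delta\phi(x)&=\sum_xw_x\Delta h(x)-dg(\ue)\|w\|^2-[\Delta^*g-g(\ue)I].\label{Jc}
\end{align}
Our test functions $F(A)$ will be maxima over weights $w\ge0$ supported on $A$. If $S$ is the support of a maximizer, then $F(S)=F(A)$. Both $F$ and the action of each mark are monotone, so
\begin{equation}\label{red}
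\mathcal Le^{-\theta F}(A)\le\mathcal Le^{-\theta F}(S)\qquad(\theta>0).
\end{equation}
To bound $F$ from below after a transition, it suffices to exhibit trial weights.

Now let $d=2$ and $\lambda=\lambda_N(b)$. For $0<|z|\le3N$ set
\[g(z)=\frac{\lambda}{4N}\Big(\frac2\pi\log N-a(z)\Big)+\frac1N\Big(C_0-\frac{|z|}N\Big),\]
where the absolute constant $C_0$ is so large that $g\ge1/N$ on this range. Set $g(z)=1/N$ for $|z|>3N$. Then
\begin{equation}\label{g2}
g(\ue)\le\frac{\log N}{2\pi N}+\frac CN,\qquad g(z)\le\frac CN\Big(1+\log\frac{3N}{|z|}\Big)\quad(0<|z|\le3N).
\end{equation}
The function $|z|$ is convex. If $|z\cdot\ue|\le|z|/\sqrt2$, then $(|z+\ue|+|z-\ue|)^2\ge4|z|^2+2$. Hence $\Delta^*|z|\ge\Delta|z|\ge2/(5|z|)$. Since $\Delta^*a=I$, it follows from \eqref{g2} that there is an absolute constant $C_3$ with
\begin{equation}\label{super2}
-2N\Delta^*g(z)-2\beta I(z)\ge\frac4{5N|z|}\ge\frac{65}Ng(z)-\frac{C_3}{N^2},\qquad0<|z|\le2N.
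\end{equation}
For a fixed choice of sign, let
\[h_t(x)=\big(1-|x-(\pm t,0)|^2/N^2\big)_+^2,\]
and let $F_t(A)$ be the maximum of $J$, with $h=h_t$, over $w\ge0$ supported on $A$.

\begin{Lemma}\label{drift2}
There is an absolute constant $\alpha_0>0$ with the following property. Let $B\ge1$, $\theta=B/N$, and let $b$ be large enough depending on $B$. Then, for almost every $t$,
\[(\partial_t+\mathcal L)e^{-\theta F_t}\le\frac{\theta F_t}{N}\,e^{-\theta F_t}\times\begin{cases}-1&\text{if }F_t\le\alpha_0N,\\ C_3&\text{always.}\end{cases}\]
\end{Lemma}

\begin{proof}
Let $w$ be a maximizer and $S$ its support. By \eqref{Ja}, $\phi(x)=w_x$ on $S$. Consequently $w\le h_t\le1$, $S$ has diameter less than $2N$, and
\begin{equation}\label{Fid}
F_t=\sum_xw_xh_t(x)=\|w\|^2+[g]\ge\frac1{2N}\Big(\sum_xw_x\Big)^2.
\end{equation}
The function $F_t(A)$ is Lipschitz in $t$, and $\partial_tF_t\ge2\sum_xw_x\partial_th_t(x)$ wherever the derivative exists. By \eqref{red} it suffices to consider transitions from $S$. Put $\Psi(v)=(1-e^{-\theta v})/\theta$. This function is increasing, and $\Psi(v)\ge v-\theta v^2$ for $v\ge-1$. For each transition we bound $\Psi$ of the increment of $F_t$ from below.

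{\em Death at $x$.} Setting $w_x$ to zero changes $J$ by $-w_x^2$. We obtain the bound $-(1+\theta)w_x^2$.

{\em Birth from $x$ to $y$.} If $y\notin S$, give $y$ the weight $\phi(y)_+\le1$. This increases $J$ by $\phi(y)_+^2$, so we obtain the bound
\begin{equation}\label{birth2}
(1-\theta)\big(2w_x\phi(y)-w_x^2-w_xw_y\big).
\end{equation}
If $y\in S$, the increment is zero, while the expressions \eqref{birth2} for $(x,y)$ and $(y,x)$ add up to $-(1-\theta)(w_x-w_y)^2\le0$. So we may use \eqref{birth2} for all $x\in S$ and $y\sim x$.

{\em Stirring of $\{x,y\}$.} We claim the bound $J(\sigma w)-J(w)$. If both sites or neither site is in $S$, this holds because $w$ is a maximizer. If $x\in S$ and $y\notin S$, put $\phi^*=\phi(y)+g(\ue)w_x/2\le1$. Then $J(\sigma w)-J(w)=2w_x(\phi^*-w_x)$. Removing $x$ and giving $y$ the weight $\phi^*_+$ changes $J$ by $v=(\phi_+^*)^2-w_x^2$. For either sign of $\phi^*$ we have $v-2w_x(\phi^*-w_x)\ge v^2/4$. This proves the claim, since $\theta\le1/4$.

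Put $\lambda'=(1-\theta)\lambda$, $\beta'=\lambda'/4$ and $\nu'=N+\beta'$. Summing over the transitions with \eqref{Jb} and \eqref{Jc}, we get $(\partial_t+\mathcal L)e^{-\theta F_t}\le-\theta e^{-\theta F_t}\mathcal D$, where
\[\mathcal D=2\sum_xw_x(\partial_t+\nu'\Delta)h_t(x)+\big(\lambda'-1-\theta-\lambda'g(\ue)\big)\|w\|^2-\big[2\nu'\Delta^*g+2\beta'(1-g(\ue))I\big].\]
By \eqref{g2}, the coefficient of $\|w\|^2$ is at least $(b-3B-C)/N$. This exceeds $65/N$ when $b$ is large.

At a point where $h_t=s^2$ with $s>0$, we have $\partial_th_t\ge-4s/N$. The inequality $(s+v)^2+(s-v)_+^2-2s^2\ge v^2$, valid for $v\ge0$, gives $N^2\Delta h_t\ge4(1-s)-8s-16/N$. Therefore
\[N(\partial_t+\nu'\Delta)h_t\ge4-16s-o(1)\ge1-32h_t.\]
Combining this with \eqref{super2} and \eqref{Fid}, we find
\[\mathcal D\ge\frac{F_t}N+\frac2N\sum_xw_x-\frac{C_3}{2N^2}\Big(\sum_xw_x\Big)^2.\]
By \eqref{Fid}, $\mathcal D\ge-C_3F_t/N$ in all cases, and $\mathcal D\ge F_t/N$ if $F_t\le8N/C_3^2$.
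\end{proof}

\begin{proof}[Proof of Proposition \ref{surv} for $d=2$]
Give weight $\eps/N$ to each site with $|x|\le N/2$. By \eqref{g2}, these weights have $J\ge(c\eps-C\eps^2)N$ at $t=0$, with absolute constants $c,C>0$. So we can fix an absolute $\alpha\in(0,\alpha_0]$ such that some finite set $A$ is {\em good}, meaning that $F_0(A)\ge\alpha N/2$.

Let $L=\lfloor N\rfloor$. Run the process from a good set for time $L$, deleting all particles outside $[-3N,3N]^2$. Lemma \ref{drift2} applies to this smaller process, because its proof only involves sites in or next to the support of $h_t$. Let $Y_t$ be the value of $F_t/N$ along this process, and put
\[M_t=\exp\big(B\alpha t/(4N)-BY_t\big).\]
Stop at time $L$ or when $Y_t\le\alpha/4$, whichever comes first. Assume $B\alpha\ge1$. Before stopping, the drift of $M$ is nonpositive when $Y_t\le\alpha$, and it is at most $N^{-1}(C_3+1)B\alpha e^{-3B\alpha/4}$ otherwise. Also $M_0\le e^{-B\alpha/2}$. On the event $Y_L<\alpha/2$, the stopped value of $M$ is at least $e^{-B\alpha/3}$. Hence
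\[\p(Y_L<\alpha/2)\le e^{-B\alpha/6}+(C_3+1)B\alpha e^{-5B\alpha/12}.\]

Apply this with both signs in $h_t$. Starting from a good set, the configuration at time $L$ contains translates of good sets by $(L,0)$ and by $(-L,0)$ on an event whose probability tends to $1$ as $B\to\infty$. This event depends only on the marks in $[-4L,4L]^2\times[0,L]$. These are the hypotheses of the comparison theorem \cite[Theorems 4.1 and 4.3]{D}. By that theorem, the process dominates an oriented percolation with an absolute range of dependence, which percolates once the above probability exceeds an absolute constant less than $1$. Choose $B$ accordingly, then $b$, and then $N$. A single particle produces a good set with positive probability, so the process survives with positive probability.
\end{proof}

\subsection{Survival in dimensions $d\ge3$}

Now we take $h\equiv1$, and no block argument is needed. With the trial weights used so far, $J$ loses $\vartheta^2/N^2$ in the value of $\lambda$. We recover half of this by adjusting the weights at a birth. We recover the other half by marking parent and child as a pair, and adjusting their weights while they move apart.

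Let $\eps>0$ and $\lambda=\lambda_N((2+\vartheta^2)\eps)$. For $z\ne0$ put
\[H(z)=\frac{G(0,z)}{2d},\qquad\gamma(z)=\sum_{\ue:\,z+\ue\ne0}(H(z+\ue)-H(z))^2,\qquad\chi_0=\vartheta H-\frac{H^2}2.\]
The function $H$ is strictly decreasing in each $|z_i|$, because $p_t$ is a product of one-dimensional kernels with this property. So $0<H\le H(\ue)=\vartheta$, $\gamma>0$ and $\chi_0>0$. From $\Delta^*H=-I/(2d)$ and $\Delta^*H^2=\gamma+2H\Delta^*H$ we get
\begin{equation}\label{chi}
2\Delta^*\chi_0=-\gamma.
\end{equation}
Let $\chi=(1-\eps)\chi_0-\eps$. The set $\mathcal B=\{z\ne0:\chi(z)>0\}$ is finite. We take $\eps$ so small that it is nonempty.

Let $\langle z\rangle=(r_0^2+|z|^2)^{1/2}$ and $\omega(z)=\langle z\rangle^{-5/2}$. For large $r_0$, Taylor's formula gives $\Delta^*\langle z\rangle^{-1/2}\le\Delta\langle z\rangle^{-1/2}\le-\omega(z)/8$. Define the kernel
\[g(z)=\frac{\lambda H(z)}{\nu+\lambda\vartheta}+N^{-5/2}\langle z\rangle^{-1/2},\qquad z\ne0.\]
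It satisfies
\begin{gather}
-2\nu\Delta^*g-2\beta(1-g(\ue))I\ge\tfrac14N^{-3/2}\omega,\label{super3}\\
\lambda g(\ue)=\frac\vartheta N-\frac\vartheta{2dN^2}+\frac{\vartheta^2}{N^2}+o(N^{-2}).\label{ge3}
\end{gather}
Its second differences at $z$ are at most $C'N^{-1}\omega(z)$ in absolute value.

A {\em matching} $M$ of $A$ is a family of disjoint ordered pairs of distinct sites of $A$. For a constant $\kappa>0$ define
\[V(w,M)=N^{-2}\sum_{(x,y)\in M}w_x\big(\chi(x-y)w_y-\kappa\chi_0(x-y)\Sigma_{xy}\big),\qquad\Sigma_{xy}=\sum_{z\ne x,y}\omega(x-z)w_z.\]
Let $F(A)$ be the maximum of $J(w)+V(w,M)$ over weights $w\ge0$ supported on $A$ and matchings $M$ of $A$. It exists because $V\le CN^{-2}\|w\|^2$. We choose $r_0$ after $\eps$, and $\kappa$ after $r_0$. Constants $C'$ may depend on $d,\eps,r_0$, and constants $C$ may also depend on $\kappa$.

Fix a maximizer $(w,M)$, and let $S$ be the support of $w$. Deleting pairs whose terms are nonpositive, we may assume that every $(x,y)\in M$ has $x,y\in S$ and $x-y\in\mathcal B$. Put $\Sigma_x=\sum_{z\ne x}\omega(x-z)w_z$, so that $\sum_xw_x\Sigma_x=2[\omega]$. Each site lies in at most one pair, and its partner is at bounded distance. Hence $|\partial V/\partial w_x|\le CN^{-2}\Sigma_x$. Stationarity in $w_x$ gives
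\begin{equation}\label{kkt}
\phi(x)=w_x-\tfrac12\,\partial V/\partial w_x=w_x+O(N^{-2}\Sigma_x),\qquad x\in S.
\end{equation}

\begin{Lemma}\label{drift3}
For suitable $r_0$ and $\kappa$, one can assign to each mark $\mathsf m$ a number $D_{\mathsf m}\le F(\mathsf mS)-F(S)$ such that, with $r_{\mathsf m}$ the rate of the mark,
\[\sum_{\mathsf m}r_{\mathsf m}D_{\mathsf m}\ge\eps N^{-2}\|w\|^2,\qquad\sum_{\mathsf m}r_{\mathsf m}D_{\mathsf m}^2\le C_N\|w\|^2,\qquad|D_{\mathsf m}|\le C_N.\]
Here $C_N$ does not depend on $S$, $w$ or $M$.
\end{Lemma}

\begin{proof}
Each $D_{\mathsf m}$ is the change in $J+V$ for the trial state described below. It is zero for marks that do not involve $S$.

{\em Step 1: deaths and births.} At a death at $x$, set $w_x$ to zero and delete the pair containing $x$, if there is one. As a function of $w_x$, the quantity $J+V$ is $-w_x^2$ plus an affine function, and it is stationary at the maximizer. Thus $D_{\mathsf m}\ge-w_x^2$.

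At a birth from $x\in S$ to $y\notin S$, give both $x$ and $y$ the weight $(1-g(\ue)/2)w_x$. Delete the old pair containing $x$, if there is one, and add the pair $(x,y)$. By \eqref{Ja} and \eqref{kkt}, the change in $J$ is
\[(1-g(\ue)^3/4)w_x^2+(2-g(\ue))w_x(\phi(y)-\phi(x))+O(N^{-2}w_x\Sigma_x).\]
The change in $V$ is at least $N^{-2}(\chi(\ue)+o(1))w_x^2-CN^{-2}w_x\Sigma_x$. So $D_{\mathsf m}$ is at least
\begin{equation}\label{birth3}
\Big(1+\frac{\chi(\ue)+o(1)}{N^2}\Big)w_x^2+(2-g(\ue))w_x(\phi(y)-\phi(x))-w_xw_y-CN^{-2}w_x\Sigma_x.
\end{equation}
If $y\in S$, we change nothing and $D_{\mathsf m}=0$. In this case we use \eqref{kkt}, together with $\Sigma_y\le C(\Sigma_x+w_x)$ and $w_y\le C\Sigma_x$. They show that, without their last terms, the expressions \eqref{birth3} for $(x,y)$ and $(y,x)$ add up to at most
\[-(1-o(1))(w_x-w_y)^2+O\big(N^{-2}(w_x\Sigma_x+w_y\Sigma_y)\big).\]
After enlarging $C$, we may therefore use \eqref{birth3} for all $x\in S$ and $y\sim x$. Now apply \eqref{Jc}, noting that $g(\ue)|\Delta g|\le CN^{-2}\omega$. Deaths and births contribute at least
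\begin{equation}\label{bd}
\Big(\lambda-1-\lambda g(\ue)+\frac{g(\ue)^2}2+\frac{\chi(\ue)+o(1)}{N^2}\Big)\|w\|^2-\big[2\beta\Delta^*g+2\beta(1-g(\ue))I\big]-\frac{C[\omega]}{N^2}.
\end{equation}

{\em Step 2: stirring.} At a transposition $\sigma$, first replace $(w,M)$ by $(\sigma w,\sigma M)$. By \eqref{Jb}, the resulting changes in $J$ contribute $-2N[\Delta^*g]$.

To treat $V$, let $(x,y)\in M$ and $z\ne x,y$. At most $6d$ transpositions move one of $x,y,z$, and each changes $\omega(x-z)$ by a factor $1+O(1/r_0)$. By \eqref{chi} and the finiteness of $\mathcal B$, we can fix $r_0$ so large that
\[\sum_\sigma\big\{\chi_0(\sigma x-\sigma y)\omega(\sigma x-\sigma z)-\chi_0(x-y)\omega(x-z)\big\}\le-\tfrac12\gamma(x-y)\omega(x-z).\]
Using \eqref{chi} once more, we see that the changes in $V$ contribute at least
\begin{equation}\label{Vst}
N^{-1}\sum_{(x,y)\in M}\gamma(x-y)\,w_x\Big(-(1-\eps)w_y+\frac\kappa2\Sigma_{xy}\Big).
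\end{equation}

Next, for each $(x,y)\in M$ such that $\sigma$ moves exactly one of $x,y$, add
\[\eta_\sigma=-\tfrac12\delta_\sigma\min(w_x,w_y),\qquad\text{where }\ \delta_\sigma=g(\sigma x-\sigma y)-g(x-y)=O(1/N),\]
to the weights at both $\sigma x$ and $\sigma y$. The weights remain nonnegative. A given $\sigma$ affects at most two pairs. By \eqref{Ja} and \eqref{kkt}, the adjustment of the pair $(x,y)$ changes $J+V$ by
\begin{equation}\label{adj}
\tfrac12\delta_\sigma^2w_xw_y-\eta_\sigma\sum_{z\ne x,y}T_\sigma(z)w_z+O\big(N^{-3}(w_x\Sigma_x+w_y\Sigma_y)\big),
\end{equation}
where
\[T_\sigma(z)=g(\sigma x-\sigma z)-g(x-z)+g(\sigma y-\sigma z)-g(y-z).\]
The first term in \eqref{adj} is $-\eta_\sigma\delta_\sigma(w_x+w_y)-2\eta_\sigma^2$. The error term collects the change in $V$, the error in \eqref{kkt}, and the term $[g]_\eta$ of \eqref{Ja}, including the interaction of two simultaneously adjusted pairs.

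The transpositions that move exactly one of $x,y$ come in couples: $\sigma$ on $\{x,x+\ue\}$ and $\sigma'$ on $\{y,y-\ue\}$, where $x-y+\ue\ne0$. The two members of a couple have the same $\delta_\sigma$ and $\eta_\sigma$. For $z$ on neither edge,
\[T_\sigma(z)+T_{\sigma'}(z)=\{g(x-z+\ue)-g(x-z)\}-\{g(y-z)-g(y-z-\ue)\}.\]
This is a sum of a bounded number of second differences of $g$. Hence $|T_\sigma(z)+T_{\sigma'}(z)|\le C'N^{-1}\omega(x-z)$. The same bound is trivial for $z$ on one of the two edges. Since $N\delta_\sigma\to H(x-y+\ue)-H(x-y)$, the adjustments contribute at least
\begin{equation}\label{gain}
N^{-1}\sum_{(x,y)\in M}w_x\big((\gamma(x-y)+o(1))w_y-C'\Sigma_{xy}\big)-CN^{-2}[\omega].
\end{equation}
Fix $\kappa\ge2C'/\min_{\mathcal B}\gamma$. Then the sum of \eqref{Vst} and \eqref{gain} is at least $-CN^{-2}[\omega]$. In total, stirring contributes at least $-2N[\Delta^*g]-CN^{-2}[\omega]$.

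{\em Step 3: conclusion.} Add this to \eqref{bd}. By \eqref{super3}, the terms in square brackets add up to at least $(\frac14N^{-3/2}-CN^{-2})[\omega]\ge0$. By \eqref{ge3}, the coefficient of $\|w\|^2$ is
\[N^{-2}\Big((2+\vartheta^2)\eps-\vartheta^2+\frac{\vartheta^2}2+(1-\eps)\frac{\vartheta^2}2-\eps+o(1)\Big)\ge\eps N^{-2}.\]
This is the first assertion.

For the other two, note that $\partial V/\partial w_x\le CN^{-2}\max_zw_z$. The first equality in \eqref{kkt} then gives $w_x+\frac12\sum_zg(x-z)w_z\le2$ on $S$. For fixed $N$, the function $g$ is comparable to $\langle z\rangle^{-1/2}$ off the origin, and $\langle z\rangle^{-1/2}\ge\omega(z)$. So $|\phi(x)|$ and $\Sigma_x$ are at most $C_N$ at sites in or next to $S$. It follows from the form of the trial states that $|D_{\mathsf m}|$ is at most $C_N$ times the sum of the weights at the one or two sites of the mark $\mathsf m$. This gives both bounds.
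\end{proof}

\begin{proof}[Proof of Proposition \ref{surv} for $d\ge3$]
Choose $\eps$ as above with $(2+\vartheta^2)\eps\le b$. By monotonicity it suffices to treat $\lambda=\lambda_N((2+\vartheta^2)\eps)$. Fix $N$, and choose $\theta>0$ with $\theta C_N\le\min(1,\eps N^{-2})$. By \eqref{red}, Lemma \ref{drift3} and the inequality $e^v\le1+v+v^2$ for $|v|\le1$,
\[\mathcal Le^{-\theta F}(A)\le-\theta e^{-\theta F(A)}\sum_{\mathsf m}r_{\mathsf m}\big(D_{\mathsf m}-\theta D_{\mathsf m}^2\big)\le0\]
for every finite $A$. Thus $e^{-\theta F(\xi_t)}$ is a bounded supermartingale. Since $F(\emptyset)=0$ and $F(\{0\})=1$, we have $\p(\xi_t=\emptyset)\le e^{-\theta}<1$ for all $t$.
\end{proof}

\end{document}
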